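# Multiscale derivation of McKenzie's equations for partially molten rock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melt migration in the Earth's mantle is usually described by McKenzie's equations, which couple Darcy flow of the melt to viscous compaction of the solid matrix. Existing derivations use averaging or formal expansions in a frozen pore geometry, although compaction is a change of that geometry. Here we derive the equations rigorously from a free boundary problem for two Stokes fluids with viscosity ratio of order $\varepsilon^2$, where $\varepsilon$ is the pore size. The effective viscosity and permeability are computed on a unit cell whose shape obeys an explicit evolution law. We show that the resulting system is locally well posed. On every time interval on which it has a regular solution, the pore-scale problem has a unique solution for small $\varepsilon$, and velocity, pressure and pore shapes are approximated uniformly with error $O(\varepsilon)$. Neither the deformation nor the change in porosity has to be small.

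## 1. Introduction

Partially molten rock consists of a creeping solid matrix and a much less viscous melt, which fills a connected network of pores. Both phases are incompressible. The matrix nevertheless compacts on large scales, because its pores shrink and expel their contents. The standard description of this process is the two-phase system of McKenzie [11], see also [7, 17] and the monograph [10]. In it, the pore geometry enters through a permeability and through effective shear and compaction viscosities.

Most earlier work treats one of the two scales. At the large scale, the equations are obtained by volume averaging [4, 7, 11], the coefficients are postulated as functions of the porosity, and reduced models are then analysed [3, 18]. At the grain scale, effective viscosities have been computed for given geometries [16, 22]. The closest work is that of Simpson, Spiegelman and Weinstein [19]. They started from two Stokes fluids and obtained McKenzie's momentum balances, with cell problems for the coefficients, by formal two-scale expansion. Their expansion is carried out at a fixed time, and an evolution law for the microstructure has to be supplied separately.

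To our knowledge, it has remained open whether the pore-scale free boundary problem converges to McKenzie's equations. Darcy's law has been justified for a rigid skeleton [2, 23] and for a skeleton whose motion is prescribed [24]. Solution-dependent microstructures have been homogenized when each cell is described by finitely many parameters, such as the radius of a grain [8] or a growth tensor [5]. In the present problem the whole interface is unknown, it moves by many pore diameters, and the Stokes system degenerates as $\varepsilon\to0$.

We answer the question for locally periodic initial microstructures, without melting or surface tension. Theorem 3.3 gives convergence with rate $\varepsilon$, together with the evolution law for the pore geometry.

The main step is to write the free boundary problem as an ordinary differential equation whose Lipschitz constant is independent of $\varepsilon$. Energy norms cannot be used for this, since they do not control the deformation gradient pointwise. We therefore compare the solution with its translates by lattice vectors. This device is used in [12] for linear equations, and in [5] to obtain compactness for a model with cell problems on a deformed unit cell. Two such differences, combined with two derivatives at the pore scale, define a Banach algebra in which we invert the Stokes operator uniformly. Convergence then follows from consistency and stability, as in Strang's argument [21].

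The paper is organized as follows. Section 2 introduces the pore-scale model and proves the uniform estimates. In Section 3 we obtain the macroscopic equations, first formally and then rigorously. Section 4 discusses the scope of the result. Two appendices contain properties of the norms and the classical results that we use.

## 2. Microscopic model for the compaction of partially molten rock

Let $\mathbb T=\mathbb R^3/\mathbb Z^3$ and $\varepsilon=1/n$ with $n\in\mathbb N$. At time $t$ the torus is divided into the matrix $\Omega_s(t)$ and the melt $\Omega_f(t)$. The viscosity $\mu^\varepsilon$ equals $1$ in the matrix and $\varepsilon^2\mu$ in the melt, where $\mu>0$. This scaling makes the compaction length comparable to the size of the domain. The density $\rho^\varepsilon$ takes the constant values $\rho_s$ and $\rho_f$, and $\bar\rho^\varepsilon$ denotes its mean. With $e(v)=\operatorname{sym}\nabla v$ and constant gravity $\mathbf g$, we consider

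$$
-\operatorname{div}\big(2\mu^\varepsilon e(v)-pI\big)=(\rho^\varepsilon-\bar\rho^\varepsilon)\mathbf g,\qquad \operatorname{div}v=0\qquad\text{in }\mathbb T, \tag{1}
$$

and the interface moves with the velocity $v$. We require $v\in H^1(\mathbb T)$ and understand (1) in the sense of distributions. Thus velocity and traction are continuous across the interface. Subtracting $\bar\rho^\varepsilon\mathbf g$ removes the lithostatic pressure.

### 2.1. Formulation of the microscopic model

The unit cell $Y$ is a second copy of the torus, and $\langle\cdot\rangle$ denotes the integral over $Y$. For a function $a(x,y)$ we write $a^\varepsilon(x)=a(x,x/\varepsilon)$.

A pair $(u_0,u_1)\in C^{10}(\mathbb T)^3\times C^{10}(\mathbb T\times Y)^3$ is called *$\Lambda$-admissible* if its norm is at most $\Lambda$ and

$$
F=I+\nabla_xu_0+\nabla_yu_1\quad\text{satisfies}\quad \det F\ge1/\Lambda .
$$

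It defines the configuration $X_*=\mathrm{id}+u_0+\varepsilon u_1^\varepsilon$, with $\nabla X_*=(F+\varepsilon\nabla_xu_1)^\varepsilon$.

**Assumption 2.1.**

- $Y=Y_s\cup\Gamma\cup Y_f$, where $\Gamma$ is a smooth closed surface that is the common boundary of the disjoint nonempty open sets $Y_s$ and $Y_f$. Their preimages $\tilde Y_s,\tilde Y_f\subset\mathbb R^3$ are connected.
- The initial configuration $X^{\rm in}$ is defined by an admissible pair $(u_0^{\rm in},u_1^{\rm in})$ of class $C^\infty$.

The initial porosity and pore shape may therefore vary with $x$. The reference phases are $\Omega_i=\{x:x/\varepsilon\in Y_i\}$ for $i=s,f$.

We describe the motion by maps $X=\mathrm{id}+u$, with $u$ periodic and $\det\nabla X>0$, and set $\Omega_i(t)=X(t,\Omega_i)$. Such a map is a covering of $\mathbb T$ homotopic to the identity, hence a diffeomorphism. Put

$$
J_X=\det\nabla X,\qquad M_X=\operatorname{cof}\nabla X,\qquad B_XG=2\operatorname{sym}\big(G(\nabla X)^{-1}\big)M_X .
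$$

The divergence of a matrix is taken row by row, and Piola's identity gives $\operatorname{div}M_X=0$. For a fourth-order tensor field $B$ and a divergence-free matrix field $M$, let

$$
\mathcal L[B,M](v,p)=\big(-\operatorname{div}(\mu^\varepsilon B\nabla v-pM),\ M:\nabla v\big).
$$

Write $\mathcal L_X=\mathcal L[B_X,M_X]$. Using the same letters for the fields composed with $X$, the problem becomes

$$
\mathcal L_X(v,p)=\big(J_X(\rho^\varepsilon-\bar\rho^\varepsilon)\mathbf g,\,0\big),\qquad \partial_tX=v\ \text{ in }\Omega_s,\qquad X(0)=X^{\rm in}, \tag{2}
$$

where $\bar\rho^\varepsilon=\int_{\mathbb T}J_X\rho^\varepsilon\,dx$. The pressure is taken modulo constants. The velocity is normalized by $\int_{\Omega_s}v\,dx=0$, which fixes the frame of reference.

**Definition 2.2.** A solution on $[0,T]$ is a map $X=\mathrm{id}+u$, with $u\in C^1([0,T];H^3(\mathbb T))$ and $J_X>0$, such that (2) holds with $(v,p)(t)\in H^1\times L^2$. The values of $X$ in $\Omega_f$ only parametrize the pores, so we identify solutions that agree in $\Omega_s$.

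### 2.2. Well-posedness of the microscopic model

From now on $\varepsilon$ is small. Constants depend on $\Lambda$ and on the data, but not on $\varepsilon$.

Let $\tau_ja(x)=a(x+\varepsilon e_j)$ and $D_j=(\tau_j-1)/\varepsilon$. These operators preserve the phases. For $i=s,f$ define

$$
\|a\|_{m,i}=\sum_{|\beta|\le m}\varepsilon^{|\beta|}\|\partial^\beta a\|_{L^2(\Omega_i)},\qquad |a|_i=\sum_{|\alpha|\le2}\|D^\alpha a\|_{2,i}.
$$

Omitting the index $i$ means summing over both phases.

We fix bounded Lipschitz domains $Q_i$ with $\tilde Y_i\cap[-2,2]^3\subset Q_i\subset\tilde Y_i$, see Appendix A, and set $Q_{i,k}=\varepsilon(k+Q_i)$ for $k\in(\mathbb Z/n\mathbb Z)^3$. We also fix a smooth partition of unity $\theta_k(x)=\theta(x/\varepsilon-k)$ with $\operatorname{supp}\theta\subset(-1,1)^3$. The patches $Q_{i,k}$ have bounded overlap. If the supports of $\theta_k$ and $\theta_l$ meet, then $Q_{i,k}\cap Q_{i,l}$ contains a ball of radius $c\varepsilon$.

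The following lemma is proved in Appendix A.

**Lemma 2.3.**

(a) $\|a\|_{L^\infty(\Omega_i)}\le C|a|_i$ and $|ab|_i\le C|a|_i|b|_i$.

(b) If $a\in C^4(\mathbb T\times\overline Y_i)$, then $|a^\varepsilon|_i\le C\|a\|_{C^4}$.

(c) There is a linear extension $\mathcal E:H^3(\Omega_s)\to H^3(\mathbb T)$ with $|\nabla\mathcal Ev|\le C|\nabla v|_s$.

(d) If $v\in H^1(\mathbb T)$ has mean zero on $\Omega_s$, then $\|v\|_{L^2}\le C\|v\|_{\mathcal V}$, where $\|v\|_{\mathcal V}=\|\nabla v\|_{0,s}+\varepsilon\|\nabla v\|_{0,f}$.

Next we prove Korn's inequality in the deformed matrix. The gluing argument is the usual one for perforated domains [13]. The index $*$ refers to the configuration $X_*$ of a $\Lambda$-admissible pair, and $e_*(v)=\operatorname{sym}(\nabla v(\nabla X_*)^{-1})$.

**Lemma 2.4.** For $v\in H^1(\mathbb T)^3$,

$$
\|v\|_{\mathcal V}\le C\big(\|e_*(v)\|_{0,s}+\varepsilon\|e_*(v)\|_{0,f}\big).
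$$

*Proof.* The map $X_*$ is uniformly bi-Lipschitz, and $|\nabla^2X_*|\le C/\varepsilon$ pointwise. Let $h\in L^2(Q_{i,k})$ have mean zero, and take $\hat z\in H_0^1(Q_{i,k})$ with $\operatorname{div}\hat z=h$ from (B1). Since $\|\hat z\|_{L^2}\le C\varepsilon\|\nabla\hat z\|_{L^2}$, the field $z=M_*^{-T}\hat z$ satisfies

$$
z\in H^1_0(Q_{i,k}),\qquad M_*:\nabla z=h,\qquad \|\nabla z\|_{L^2}\le C\|h\|_{L^2}. \tag{3}
$$

Thus (B1) holds on $X_*(Q_{s,k})$ with a uniform constant. By duality, the $L^2$ distance of a function from the constants on this domain is bounded by the $H^{-1}$ norm of its gradient.

The derivatives of the skew part of a gradient are linear combinations of derivatives of its symmetric part. Hence, using also Poincaré's inequality, there are infinitesimal rigid motions $r_k$ with

$$
\|\nabla(v-r_k\circ X_*)\|_{L^2(Q_{s,k})}+\varepsilon^{-1}\|v-r_k\circ X_*\|_{L^2(Q_{s,k})}\le C\|e_*(v)\|_{L^2(Q_{s,k})}.
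$$

Neighbouring patches share a ball of radius $c\varepsilon$, and $r_k-r_l$ is affine. Therefore, for neighbours $k$ and $l$,

$$
\|(r_k-r_l)\circ X_*\|_{L^2(\operatorname{supp}\theta_k)}\le C\varepsilon\|e_*(v)\|_{L^2(Q_{s,k}\cup Q_{s,l})}.
$$

Set $\tilde v=\sum_k\theta_k\,r_k\circ X_*$. Since $\sum_k\nabla\theta_k=0$, the last two estimates give

$$
\|e_*(\tilde v)\|_{L^2(\mathbb T)}+\|\nabla(v-\tilde v)\|_{0,s}\le C\|e_*(v)\|_{0,s}.
$$

Korn's inequality on the torus, applied to $\tilde v\circ X_*^{-1}$, now yields $\|\nabla v\|_{0,s}\le C\|e_*(v)\|_{0,s}$. Applied to $v\circ X_*^{-1}$, it yields $\varepsilon\|\nabla v\|_0\le C\varepsilon\|e_*(v)\|_0$. Adding these proves the lemma. ∎

As in the theory of Darcy's law [2, 23], the pressure is better controlled in the pores than in the matrix. Let $p_k$ be the mean of $p$ over $Q_{f,k}$, and put

$$
Sp=\sum_k\theta_kp_k,\qquad [p]=\frac1\varepsilon\Big(\sum_k\|p-p_k\|^2_{L^2(Q_{f,k})}\Big)^{1/2},\qquad \|p\|_{\mathcal Q}=[p]+\|p-Sp\|_{0,s}.
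$$

The operator $S$ commutes with the translations $\tau_j$. Comparing the means $p_k$ on overlapping patches gives

$$
\|\nabla Sp\|_2+\varepsilon^{-1}\|p-Sp\|_{0,f}\le C[p]. \tag{4}
$$

**Lemma 2.5.** The form $b(w,p)=\int_{\mathbb T} p\,M_*:\nabla w\,dx$ satisfies

$$
c\|p\|_{\mathcal Q}\le\sup_{w\in H^1(\mathbb T)^3,\ \nabla w\ne0}\frac{b(w,p)}{\|w\|_{\mathcal V}}\le C\|p\|_{\mathcal Q}.
$$

*Proof.* We may assume that $w$ has mean zero on $\Omega_s$. Piola's identity gives

$$
b(w,p)=\int(p-Sp)\,M_*:\nabla w\,dx-\int w\cdot M_*\nabla Sp\,dx. \tag{5}
$$

The upper bound follows from (4) and Lemma 2.3(d).

Let $\beta$ denote the supremum. Take $z_k$ from (3) with $i=f$ and $h=p-p_k$, and let $w=\sum_kz_k$. Then $b(w,p)=\varepsilon^2[p]^2$. Since $w$ vanishes in the matrix, $\|w\|_{\mathcal V}\le C\varepsilon^2[p]$. Hence $[p]\le C\beta$.

Next let $h=p-Sp$ in $\Omega_s$, and extend $h$ to $\Omega_f$ by the constant that makes its mean zero. Solving the divergence equation on the torus in the current configuration gives $w$ with $M_*:\nabla w=h$ and $\|w\|_{H^1}\le C\|p-Sp\|_{0,s}$. By (4) and (5),

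$$
b(w,p)\ge\|p-Sp\|_{0,s}^2-C[p]\,\|p-Sp\|_{0,s}.
$$

Thus $\|p-Sp\|_{0,s}\le C(\beta+[p])\le C\beta$. ∎

We can now define the spaces for the Stokes problem. Let $\mathcal X$ consist of the pairs $U=(v,p)$ such that $v\in H^1(\mathbb T)$ has mean zero on $\Omega_s$, $p$ is taken modulo constants, and the norm

$$
\|U\|_{\mathcal X}=|\nabla v|_s+\varepsilon|\nabla v|_f+|\nabla Sp|+|p-Sp|_s+\varepsilon^{-1}|p-Sp|_f
$$

is finite. Let $\mathcal Y$ consist of the pairs $Z=(\ell,h)$ of mean zero with finite norm

$$
\|Z\|_{\mathcal Y}=\inf_{\ell=f+\operatorname{div}G}\big(|f|+|G|_s+\varepsilon^{-1}|G|_f\big)+|h|_s+\varepsilon|h|_f+\sum_{|\alpha|\le2}\|D^\alpha h\|_{H^{-1}(\mathbb T)}.
$$

Applying Lemma 2.3(d) to each $D^\alpha v$ gives $|v|\le C\|U\|_{\mathcal X}$. For divergence-free $M$ we have

$$
\operatorname{div}(pM)=M\nabla Sp+\operatorname{div}\big((p-Sp)M\big),\qquad M:\nabla v=\operatorname{div}(M^Tv).
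$$

Together with Lemma 2.3(a), these identities imply

$$
\|\mathcal L[B,M]U\|_{\mathcal Y}\le C(|B|+|M|)\,\|U\|_{\mathcal X}. \tag{6}
$$

Changes of configuration are measured in the space $\mathcal U=H^3(\mathbb T)^3$ with the norm $\|\xi\|_{\mathcal U}=|\xi|+|\nabla\xi|$.

**Theorem 2.6.** There are $\varepsilon_0,\delta,C>0$ with the following property. Let $\varepsilon\le\varepsilon_0$, let $X_*$ come from a $\Lambda$-admissible pair, and let $X=X_*+\xi$ with $\|\xi\|_{\mathcal U}\le\delta$. Then $J_X>0$, and $\mathcal L_X:\mathcal X\to\mathcal Y$ is invertible with $\|\mathcal L_X^{-1}\|\le C$. The solution $U[X]=(v[X],p[X])$ of the Stokes system in (2) satisfies

$$
\|U[X]\|_{\mathcal X}\le C,\qquad \|U[X_*+\xi]-U[X_*+\xi']\|_{\mathcal X}\le C\|\xi-\xi'\|_{\mathcal U} \tag{7}
$$

whenever also $\|\xi'\|_{\mathcal U}\le\delta$.

*Proof.* Let $\mathcal X_0$ and $\mathcal Y_0$ denote the norms of $\mathcal X$ and $\mathcal Y$ with only the terms $\alpha=0$ retained. We first solve $\mathcal L_*U=Z=(f+\operatorname{div}G,h)$. Let $N=\|Z\|_{\mathcal Y_0}$, and choose $f$ and $G$ so that the infimum is attained up to a factor 2.

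*Energy estimate.* We have $B_*\nabla v:\nabla w=2J_*\,e_*(v):e_*(w)$. By Lemma 2.4 the viscous form is bounded and coercive with respect to $\|\cdot\|_{\mathcal V}$. By Lemma 2.3(d) and (4),

$$
\Big|\int f\cdot w-G:\nabla w\Big|\le CN\|w\|_{\mathcal V},\qquad \Big|\int hp\Big|\le\Big|\int h(p-Sp)\Big|+\Big|\int h\,Sp\Big|\le CN\|p\|_{\mathcal Q}.
$$

Lemma 2.5 and (B2) give a unique weak solution, and

$$
\|v\|_{\mathcal V}+\|p\|_{\mathcal Q}\le CN. \tag{8}
$$

*Derivatives at the pore scale.* By (B3) the solution belongs to $H^3\times H^2$ in each phase. Set

$$
N_s=\|\nabla v\|_{2,s}+\varepsilon\|\nabla p\|_{1,s},\qquad N_f=\varepsilon\|\nabla v\|_{2,f}+\|\nabla p\|_{1,f}.
$$

Near the cell $k$ use the variable $y=x/\varepsilon-k$ and the unknowns $a=(v-v_k)/\varepsilon$ and $\pi=p-p_k$, where $v_k$ is the mean of $v$ over $Q_{s,k}$. The equations become

$$
\begin{aligned}
-\operatorname{div}_y(B_*\nabla_ya-\pi M_*)&=\varepsilon f+\operatorname{div}_yG, & M_*:\nabla_ya&=h &&\text{in }\tilde Y_s,\\
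-\operatorname{div}_y\Big(\mu B_*\nabla_y(\varepsilon a)-\frac\pi\varepsilon M_*\Big)&=f+\operatorname{div}_y\frac G\varepsilon, & M_*:\nabla_y(\varepsilon a)&=\varepsilon h &&\text{in }\tilde Y_f.
\end{aligned}
$$

These are Stokes systems transported by maps whose derivatives up to order four, and those of their inverses, are uniformly bounded. We apply (B3) on the cubes $(-1,1)^3\subset(-2,2)^3$ in two ways.

In the melt, we regard $(\varepsilon a,\pi/\varepsilon)$ as the solution of a Dirichlet problem. Its boundary value is $\varepsilon$ times the trace of $a$ from the matrix.

In the matrix, we regard $(a,\pi)$ as the solution of a traction problem. Apart from the traces of $G$, its traction is $\varepsilon$ times the trace from the melt of

$$
\big(\mu B_*\nabla_y(\varepsilon a)-(\pi/\varepsilon)M_*\big)\nu,
$$

where $\nu$ is the normal to $\Gamma$.

We square the local estimates, multiply by $\varepsilon^3$ and sum over $k$. The lower-order terms are the $H^1\times L^2$ norms of $(a,\pi)$ in the matrix and of $(\varepsilon a,\pi/\varepsilon)$ in the melt. By Poincaré's inequality, (4) and (8), they contribute at most $CN$. We obtain

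$$
N_f\le C\varepsilon N_s+CN,\qquad N_s\le C\varepsilon N_f+CN.
$$

For small $\varepsilon$ this gives $N_s+N_f\le CN$. Combined with (4) and (8), it proves

$$
\|U\|_{\mathcal X_0}\le C\|Z\|_{\mathcal Y_0}. \tag{9}
$$

*Lattice differences.* Since $\mu^\varepsilon$ is invariant under $\tau_j$,

$$
\mathcal L_*D_jU=D_jZ-\mathcal L[D_jB_*,D_jM_*]\,\tau_jU. \tag{10}
$$

On a function $a^\varepsilon$, the operator $D_j$ acts only on the slow variable. Hence $(\varepsilon\partial)^\beta D^\alpha B_*$ and $(\varepsilon\partial)^\beta D^\alpha M_*$ are uniformly bounded for $|\alpha|,|\beta|\le2$. Moreover, $D^\alpha M_*$ is divergence free. The identities preceding (6) then show that $\mathcal L[D^\alpha B_*,D^\alpha M_*]$ is uniformly bounded from $\mathcal X_0$ to $\mathcal Y_0$.

Applying (9) to (10) bounds $D_jU$ in $\mathcal X_0$. Taking a second difference of (10) and applying (9) again bounds $D_lD_jU$. Thus $\|U\|_{\mathcal X}\le C\|Z\|_{\mathcal Y}$.

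*Perturbation.* By Lemma 2.3(b), $|\nabla X_*|+|(\nabla X_*)^{-1}|\le C$. By Lemma 2.3(a) and a Neumann series, for small $\delta$ we have $J_X>0$, and $J_X$, $M_X$, $B_X$ are bounded Lipschitz functions of $\xi$ in the norm $|\cdot|$. By (6), $\xi\mapsto\mathcal L_X$ is Lipschitz in the operator norm. After decreasing $\delta$, a second Neumann series inverts $\mathcal L_X$. The right-hand side in (2) is bounded and Lipschitz in $\mathcal Y$, and (7) follows. ∎

**Corollary 2.7.** Let $X_*(t)$ come from a $C^1$ curve of $\Lambda$-admissible pairs starting at $(u_0^{\rm in},u_1^{\rm in})$. Suppose that $\xi\in C^1([0,T];\mathcal U)$ satisfies $\|\xi\|_{\mathcal U}<\delta$ and

$$
\partial_t\xi=\mathcal E\big(v[X_*+\xi]-\partial_tX_*\big),\qquad \xi(0)=0. \tag{11}
$$

Then $X_*+\xi$ is the unique solution of (2) on $[0,T]$. In particular, (2) has a unique solution on a time interval independent of $\varepsilon$.

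*Proof.* Restricting (11) to $\Omega_s$ gives (2). By (7) and Lemma 2.3(c),(d), the right-hand side of (11) is bounded and Lipschitz in $\xi$, uniformly in $\varepsilon$. It is also continuous in $t$. Picard's theorem, with a constant curve $X_*$, gives the last assertion once uniqueness is known.

Let $X'$ be another solution and put $\xi'=\mathcal E(X'-X_*)$. As long as $\|\xi'\|_{\mathcal U}<\delta$, the diffeomorphisms $X'$ and $X_*+\xi'$ agree on $\Omega_s$. They therefore define the same phases and the same solution of (1). Hence $\xi'$ solves (11), and $\xi'=\xi$. By continuity this holds on all of $[0,T]$. ∎

## 3. Derivation of the macroscopic equations

### 3.1. Formal asymptotic expansion

Let $(u_0,u_1)(t)$ be admissible. We write $J=\det F$, $M=\operatorname{cof}F$ and $BG=2\operatorname{sym}(GF^{-1})M$. The macroscopic motion is $X_0=\mathrm{id}+u_0$, with $F_0=\nabla_xX_0$. Since minors are null Lagrangians,

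$$
J_0:=\det F_0=\langle J\rangle>0,\qquad M_0:=\operatorname{cof}F_0=\langle M\rangle.
$$

We use the same letter for a macroscopic field and for its composition with $X_0$. The subscript $X$ marks derivatives in the current coordinates.

The ansatz is

$$
v\approx V(t,x)+z(t,x,y)+\varepsilon v_1(t,x,y),\qquad p\approx P(t,x)+\mathbf 1_s\pi_s(t,x,y)+\varepsilon\mathbf 1_f\pi_f(t,x,y),
$$

with $y=x/\varepsilon$, $V=\partial_tu_0$, $v_1=\partial_tu_1$, and $z=0$ on $\overline Y_s$. Set

$$
\Sigma_s=B(\nabla_xV+\nabla_yv_1)-\pi_sM,\qquad \Sigma_f=\mu B\nabla_yz-\pi_fM.
$$

Let $\bar\rho=\int_{\mathbb T}\langle J(\mathbf 1_s\rho_s+\mathbf 1_f\rho_f)\rangle\,dx$, and let $f=(\rho_i-\bar\rho)\mathbf g$ in $Y_i$. The leading terms of (2) are

$$
\operatorname{div}_y\Sigma_s=0,\quad M:(\nabla_xV+\nabla_yv_1)=0\quad\text{in }Y_s,\qquad \Sigma_s\nu=0\quad\text{on }\Gamma, \tag{12}
$$

$$
-\operatorname{div}_y\Sigma_f+M\nabla_xP=Jf,\quad M:\nabla_yz=0\quad\text{in }Y_f,\qquad z=0\quad\text{on }\Gamma. \tag{13}
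$$

To solve these equations we pass to the deformed cell. The map $\psi(t,x,y)=F_0y+u_1$ is a diffeomorphism from $Y$ onto $\mathbb R^3/F_0\mathbb Z^3$. It defines the phases $Y_i^\psi=\psi(Y_i)$ and the porosity $\phi=|Y_f^\psi|/J_0$.

For a symmetric matrix $E$ and a vector $b$, consider the following cell problems for periodic unknowns:

$$
\begin{gathered}
\sigma^E=2\big(E+e(\chi^E)\big)-\pi^EI,\quad \operatorname{div}\sigma^E=0,\quad \operatorname{tr}E+\operatorname{div}\chi^E=0\ \text{ in }Y_s^\psi,\qquad \sigma^E\nu=0\ \text{ on }\partial Y_s^\psi,\\
-\Delta z^b+\nabla\pi^b=b,\quad \operatorname{div}z^b=0\ \text{ in }Y_f^\psi,\qquad z^b=0\ \text{ on }\partial Y_f^\psi.
\end{gathered} \tag{14}
$$

They are uniquely solvable, up to constants in $\chi^E$ and $\pi^b$, by Korn's inequality, (B1) and (B2). The effective viscosity and the permeability are defined by

$$
\mathbb CE=\frac1{J_0}\int_{Y_s^\psi}\sigma^E,\qquad Kb=\frac1{J_0}\int_{Y_f^\psi}z^b. \tag{15}
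$$

Testing (14) with its solutions gives

$$
\mathbb CE:E'=\frac2{J_0}\int_{Y_s^\psi}\big(E+e(\chi^E)\big):\big(E'+e(\chi^{E'})\big),\qquad Kb\cdot b'=\frac1{J_0}\int_{Y_f^\psi}\nabla z^b:\nabla z^{b'}.
$$

Both tensors are therefore symmetric. They are also positive definite. If $\mathbb CE:E=0$, then the linear field with gradient $E$, plus $\chi^E$, is a rigid motion on the connected set $\psi(\tilde Y_s)$. Periodicity forces $E$ to be skew, so $E=0$. If $Kb\cdot b=0$, then the periodic function $\pi^b$ has gradient $b$ on the connected set $\psi(\tilde Y_f)$, so $b=0$.

Now let $E=\operatorname{sym}\nabla_XV$ and $b=(\rho_f-\bar\rho)\mathbf g-\nabla_XP$. From $MF^T=JI$ we get

$$
J\nabla_XP=M\nabla_xP+M\nabla_y(u_1\cdot\nabla_XP).
$$

Hence (12) and (13) are solved by

$$
v_1=(\nabla_XV)u_1+\chi^E\circ\psi,\quad \pi_s=\pi^E\circ\psi,\quad z=\mu^{-1}z^b\circ\psi,\quad \pi_f=\pi^b\circ\psi+u_1\cdot\nabla_XP. \tag{16}
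$$

We choose the free constants so that $v_1$ has mean zero on $Y_s$ and $\pi_f$ has mean zero on $Y_f$.

If $\operatorname{div}_yw=0$ on $Y$, then $\langle Fw\rangle=F_0\langle w\rangle$. We apply this to the rows of $\mathbf 1_s\Sigma_s$ and to $M^Tz$, and find

$$
\langle\mathbf 1_s\Sigma_s\rangle=(\mathbb CE)M_0,\qquad \langle M^Tz\rangle=M_0^Tq,\qquad q:=\mu^{-1}Kb. \tag{17}
$$

Averaging the terms of order one in (2) over $Y$ leads to

$$
-\operatorname{div}_x\langle\mathbf 1_s\Sigma_s\rangle+M_0\nabla_xP=\langle Jf\rangle,\qquad M_0:\nabla_xV+\operatorname{div}_x\langle M^Tz\rangle=0. \tag{18}
$$

By (17), equations (18) read in the current coordinates

$$
\begin{aligned}
\nabla_XP&=\operatorname{div}_X\big(\mathbb C\operatorname{sym}\nabla_XV\big)+\big(\phi\rho_f+(1-\phi)\rho_s-\bar\rho\big)\mathbf g,\\
q&=-\mu^{-1}K\big(\nabla_XP-(\rho_f-\bar\rho)\mathbf g\big),\qquad \operatorname{div}_X(V+q)=0.
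\end{aligned} \tag{19}
$$

The system is closed by the evolution of the cell at each material point $x$:

$$
\partial_tu_0=V,\qquad \partial_tu_1=(\nabla_XV)u_1+\chi^{\operatorname{sym}\nabla_XV}\circ\psi\quad\text{for }y\in Y_s. \tag{20}
$$

The initial values are $(u_0^{\rm in},u_1^{\rm in})$, and $V$ and $P$ are normalized to have mean zero in $x$.

By (12), $\partial_tJ=0$ in $Y_s$, so $(1-\phi)J_0$ is constant in time. In the current coordinates this is

$$
\partial_t(1-\phi)+\operatorname{div}_X\big((1-\phi)V\big)=0. \tag{21}
$$

Equations (19) and (21) are McKenzie's equations without melting, with matrix velocity $V$, melt velocity $V+q/\phi$ and melt pressure $P$. For isotropic $\mathbb C$ and $K$ they have the form given in [11], the two constants of $\mathbb C$ being the shear and compaction viscosities.

### 3.2. Rigorous derivation of the macroscopic model

**Definition 3.1.** A *regular solution* on $[0,T]$ is a $C^1$ curve of admissible pairs that satisfies (14)–(16), (19) and (20). We require that $P,\pi_s,z,\pi_f$ be continuous in time with values in $C^{10}$, up to $\Gamma$. As before, the values of $u_1$ in $Y_f$ are only a parametrization.

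**Proposition 3.2.** Under Assumption 2.1 there is a regular solution on some interval $[0,T]$ with $T>0$.

*Proof.* We take $(u_0,u_1)$ near the initial pair in

$$
\mathcal Z=H^{13}(\mathbb T)\times H^{12}(\mathbb T;H^{13}(Y)).
$$

The space $H^{12}(\mathbb T;H^{12}(Y))$ is an algebra contained in $C^{10}$. The fields $J$, $M$ and $B$ depend analytically on the pair, with values in this algebra.

Pull the cell problems back to $Y_s$ and $Y_f$, as in (12) and (13). Their operators act from $H^{13}\times H^{12}$, modulo the free constants, into spaces of data that do not depend on the configuration. The compatibility conditions are zero total force in $Y_s$ and zero mean divergence in $Y_f$.

At the smooth initial pair these operators are isomorphisms by (B3), and they depend smoothly on $x$. They are therefore also isomorphisms between the corresponding spaces of $H^{12}$ functions of $x$. By a Neumann series, their inverses depend analytically on the pair. In particular, $\mathbb C$, $K$ and $\phi$ depend analytically on the pair, with values in $H^{12}(\mathbb T)$.

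Equations (18) form a linear second-order system for $(V,P)$. On testing it with $(V,P)$, the coupling terms cancel. The remaining form is

$$
\int_{\mathbb T}J_0\big(\mathbb C\operatorname{sym}\nabla_XV:\operatorname{sym}\nabla_XV+\mu^{-1}K\nabla_XP\cdot\nabla_XP\big)\,dx,
$$

which is coercive by Korn's inequality on the torus. At the initial pair the coefficients are smooth, so the system is an isomorphism from $H^{13}$ to $H^{11}$ on functions of mean zero. Its inverse again depends analytically on the pair.

Consequently $(V,P)\in H^{13}(\mathbb T)$ and $v_1\in H^{12}(\mathbb T;H^{13}(Y_s))$ are locally Lipschitz functions of the pair. Extend $v_1$ to $Y$ by a fixed bounded linear operator. Then (20) is an ordinary differential equation in $\mathcal Z$, and Picard's theorem applies. ∎

**Theorem 3.3.** Let Assumption 2.1 hold, and let a regular solution be given on any finite interval $[0,T]$. There are $\varepsilon_0,C>0$ such that, for $\varepsilon\le\varepsilon_0$, the microscopic problem (2) has a unique solution on $[0,T]$. It can be parametrized so that, for all $t\in[0,T]$,

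$$
\begin{aligned}
\|X-X_0\|_{L^\infty}+\|\nabla X-F^\varepsilon\|_{L^\infty}&\le C\varepsilon,\\
\|v-V-z^\varepsilon\|_{L^\infty}+\|\nabla v-(\nabla_xV+\nabla_yv_1)^\varepsilon\|_{L^\infty(\Omega_s)}&\le C\varepsilon,\\
\inf_{c\in\mathbb R}\|p-P-(\mathbf 1_s\pi_s)^\varepsilon-c\|_{L^\infty}&\le C\varepsilon.
\end{aligned} \tag{22}
$$

In the current coordinates, every Lipschitz function $\varphi$ on $\mathbb T$ satisfies

$$
\Big|\int_{\Omega_f(t)}\varphi-\int\phi\varphi\Big|+\Big|\int_{\Omega_s(t)}v\varphi-\int(1-\phi)V\varphi\Big|+\Big|\int_{\Omega_f(t)}v\varphi-\int(\phi V+q)\varphi\Big|\le C\varepsilon\|\varphi\|_{W^{1,\infty}}. \tag{23}
$$

Moreover, the regular solution is unique, up to the values of $u_1$ in $Y_f$.

*Proof.* The pairs $(u_0,u_1)(t)$ are $\Lambda$-admissible for a single $\Lambda$. Let $X_*(t)$ be the corresponding configurations. We repeatedly use the Riemann sum estimate

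$$
\Big|\int_{\mathbb T}a^\varepsilon\,dx-\int_{\mathbb T}\langle a\rangle\,dx\Big|\le C\varepsilon\operatorname{Lip}_x(a). \tag{24}
$$

Let $m(t)$ be the mean of $\partial_tX_*$ over $\Omega_s$. By (24) and the normalization of $V$, we have $|m|\le C\varepsilon$. Define $U_a=(v_a,p_a)\in\mathcal X$ by

$$
v_a=\partial_tX_*+z^\varepsilon-m,\qquad p_a=P+(\mathbf 1_s\pi_s+\varepsilon\mathbf 1_f\pi_f)^\varepsilon.
$$

We shall show that

$$
\|U[X_*]-U_a\|_{\mathcal X}\le C\varepsilon. \tag{25}
$$

By Theorem 2.6, it suffices to bound the residual $(\ell,h)=\mathcal L_*(U_a-U[X_*])$ by $C\varepsilon$ in $\mathcal Y$. All remainders below are two-scale functions, and we estimate them by Lemma 2.3(b).

*Momentum balance.* Let $\tilde\Sigma_f\in C^9(\mathbb T\times Y)$ be an extension of $\Sigma_f$. Expanding $B_*$ and $M_*$ in $\varepsilon$ gives

$$
\mu^\varepsilon B_*\nabla v_a-(p_a-P)M_*=(\mathbf 1_s\Sigma_s+\varepsilon\tilde\Sigma_f)^\varepsilon+G_1,\qquad |G_1|_s\le C\varepsilon,\quad |G_1|_f\le C\varepsilon^2.
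$$

By (12), $\operatorname{div}_y(\mathbf 1_s\Sigma_s)=0$ on $Y$ in the sense of distributions, and $\mathbf 1_s\Sigma_s$ produces no term on the interface. In addition, $\operatorname{div}(PM_*)=M_*\nabla P$, and $\bar\rho^\varepsilon=\bar\rho+O(\varepsilon)$ by (24). Hence

$$
\ell=\Theta^\varepsilon+f_1-\operatorname{div}G_1,\qquad |f_1|\le C\varepsilon,
$$

where

$$
\Theta=M\nabla_xP-Jf-\mathbf 1_s\operatorname{div}_x\Sigma_s-\operatorname{div}_y\tilde\Sigma_f.
$$

By (13), $\Theta=0$ in $Y_f$. By (18), $\langle\Theta\rangle=0$. Since $Y_s$ is connected, we can solve a Neumann problem on $Y_s$ for each component of $\Theta$. This gives a matrix field $R\in C^5(\mathbb T\times\overline Y_s)$ with $\operatorname{div}_yR=\Theta$ in $Y_s$ and $R\nu=0$ on $\Gamma$. Therefore

$$
\Theta^\varepsilon=\operatorname{div}\big(\varepsilon(\mathbf 1_sR)^\varepsilon\big)-\varepsilon(\mathbf 1_s\operatorname{div}_xR)^\varepsilon.
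$$

The new stress is of order $\varepsilon$ and is supported in the matrix, so the weight $\varepsilon^{-1}$ in $\mathcal Y$ does not act on it. Thus $\|(\ell,0)\|_{\mathcal Y}\le C\varepsilon$.

*Mass balance.* Write $\operatorname{cof}(F+\varepsilon\nabla_xu_1)=M+\varepsilon M_1+\varepsilon^2M_2$. Piola's identity for the commuting operators $\partial_{x_j}+\varepsilon^{-1}\partial_{y_j}$ gives

$$
\operatorname{div}_yM=0,\qquad \operatorname{div}_xM+\operatorname{div}_yM_1=0.
$$

Since $M:\nabla_yz=0$, we have $h=M_*:\nabla v_a=\gamma^\varepsilon+h_1$, where $|h_1|\le C\varepsilon$ and

$$
\gamma=M:(\nabla_xV+\nabla_yv_1+\nabla_xz)+M_1:\nabla_yz.
$$

By (12), $\gamma=0$ in $Y_s$. Hence $|h|_s+\varepsilon|h|_f\le C\varepsilon$. Integration by parts in $y$ and (18) give

$$
\langle\gamma\rangle=M_0:\nabla_xV+\operatorname{div}_x\langle M^Tz\rangle=0.
$$

Let $H=\nabla_y\Delta_y^{-1}\gamma$. The field $H$ and its $x$-derivatives up to order three are bounded in $W^{1,4}(Y)$, and hence uniformly bounded. Also,

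$$
\gamma^\varepsilon=\varepsilon\operatorname{div}(H^\varepsilon)-\varepsilon(\operatorname{div}_xH)^\varepsilon.
$$

The differences $D^\alpha$ act only on the slow variable, so $\|D^\alpha h\|_{H^{-1}}\le C\varepsilon$ for $|\alpha|\le2$. This proves (25).

*Stability.* In $\Omega_s$ we have $\partial_tX_*=v_a+m$. Let $\xi$ be the solution of (11). As long as $\|\xi\|_{\mathcal U}<\delta$, Lemma 2.3, (7) and (25) give

$$
\|\partial_t\xi\|_{\mathcal U}\le C\|U[X_*+\xi]-U[X_*]\|_{\mathcal X}+C\|U[X_*]-U_a\|_{\mathcal X}+C|m|\le C\|\xi\|_{\mathcal U}+C\varepsilon.
$$

By Gronwall's inequality, $\|\xi(t)\|_{\mathcal U}\le\varepsilon(e^{Ct}-1)$. For small $\varepsilon$ this is less than $\delta/2$ on $[0,T]$, so $\xi$ exists on the whole interval. By Corollary 2.7, $X=X_*+\xi$ is the unique solution of (2). Using (7) and (25) once more, we obtain

$$
\|X-X_*\|_{\mathcal U}+\|U[X]-U_a\|_{\mathcal X}\le C\varepsilon.
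$$

Lemma 2.3(a) now yields (22). For the pressure, note that the bound on $|\nabla S(p-p_a)|$ controls the oscillation of $S(p-p_a)$.

To obtain (23), change variables by $X$, insert (22), and apply (24). The limits follow from $\langle\mathbf 1_fJ\rangle=\phi J_0$ and $\langle Jz\rangle=J_0q$.

Finally, (22) holds for any two regular solutions, with the same microscopic solution in $\Omega_s$. Letting $\varepsilon\to0$ shows that their fields $u_0$ agree, and that their fields $\nabla_yu_1$ agree on $\mathbb T\times Y_s$. The mean of $u_1$ over $Y_s$ is constant in time, so the fields $u_1$ agree there as well. ∎

**Remark 3.4.** The estimate for $\nabla X$ in (22) also describes the individual pores. After magnification by $1/\varepsilon$ and a translation, the matrix near the material point $x$ differs from $\psi(t,x,\tilde Y_s)$ by $O(\varepsilon)$ in $C^1$ on bounded sets.

## 4. Conclusions

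We have derived McKenzie's equations (19) and (21) from two-phase Stokes flow with a free interface. The coefficients (15) are determined by the current shape of the unit cell, and that shape evolves by (20). Convergence holds with rate $\varepsilon$ for as long as the limit has a regular solution. The estimate that makes this possible is Theorem 2.6, which is uniform in the pore size and in the accompanying viscosity contrast.

The closure we obtain involves the whole pore geometry. We do not claim that $\mathbb C$ and $K$ are functions of the porosity alone, as is usually postulated. The result assumes periodic macroscopic boundary conditions and smooth connected phases, and it does not extend past the pinching off of pores. Melting and surface tension are not treated. Both bring the normal or the curvature of the interface into (11) and would require further estimates.

## Appendix A. Patches, lattice norms and extension

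To construct $Q_i$, take a large ball whose boundary is transversal to $\partial\tilde Y_i$. Such balls exist by Sard's theorem. Since $\tilde Y_i$ is smooth and connected, a single component of its intersection with a sufficiently large ball contains $\tilde Y_i\cap[-2,2]^3$. This component is a Lipschitz domain, and we call it $Q_i$.

*Proof of Lemma 2.3.* (a) Put $a_k(y)=a(\varepsilon(k+y))$ for $y\in Q_i$. This is an element of $\mathcal H=H^2(Q_i)$, which is a Hilbert space and a Banach algebra contained in $L^\infty$. Let

$$
\hat a(m)=\varepsilon^3\sum_ka_ke^{-2\pi\mathrm i\,k\cdot m/n},
$$

and let $\omega(m)=1+|m|$, where $|m|$ is the distance from $m$ to $0$ in $(\mathbb Z/n\mathbb Z)^3$. The symbol of $D_j$ has modulus between $4|m_j|$ and $2\pi|m_j|$. By Plancherel's theorem and bounded overlap, $|a|_i^2$ is uniformly equivalent to

$$
\sum_m\omega(m)^4\|\hat a(m)\|_{\mathcal H}^2.
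$$

Since $\sum_m\omega(m)^{-4}\le C$, we have $\sum_m\|\hat a(m)\|_{\mathcal H}\le C|a|_i$. This gives the uniform bound. The product estimate follows from

$$
\omega(m)^2\le2\omega(m')^2+2\omega(m-m')^2
$$

and Young's convolution inequality.

(b) We have $D_j(a^\varepsilon)=(D_j^xa)^\varepsilon$ and $\varepsilon\partial_j(a^\varepsilon)=(\varepsilon\partial_{x_j}a+\partial_{y_j}a)^\varepsilon$. The claim follows.

(c) Let $v_k$ be the mean of $v$ over $Q_{s,k}$, and let $\mathcal E_k$ be the rescaled extension operator (B4) of $Q_s$. Set

$$
\mathcal Ev=\sum_k\theta_k\big(v_k+\mathcal E_k(v-v_k)\big).
$$

This operator extends $v$ and commutes with each $\tau_j$. Poincaré's inequality on overlapping patches controls $v-v_k$ and the differences of neighbouring means. Together with $\sum_k\nabla\theta_k=0$, it gives

$$
\|\nabla\mathcal Ev\|_m\le C\|\nabla v\|_{m,s}\qquad\text{for }m=0,2.
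$$

Apply the case $m=2$ to each $D^\alpha v$.

(d) The function $\mathcal Ev$ has mean zero on a set of measure $|Y_s|$, so $\|\mathcal Ev\|_{L^2}\le C\|\nabla v\|_{0,s}$. The function $v-\mathcal Ev$ vanishes in $\Omega_s$. Poincaré's inequality in each cell bounds its $L^2$ norm by $C\varepsilon\|\nabla(v-\mathcal Ev)\|_{L^2}$. ∎

## Appendix B. Classical results

**(B1)** [9, Section III.3]. On a bounded Lipschitz domain, every $h\in L^2$ of mean zero is the divergence of some $z\in H^1_0$ with $\|\nabla z\|_{L^2}\le C\|h\|_{L^2}$. The constant is invariant under dilations. The same holds on connected smooth subdomains of the torus, and on the whole torus with periodic $z$.

**(B2)** [6]. Let $a$ be a bounded coercive bilinear form on a Hilbert space $\mathcal V$, and let $b$ be a bounded form on $\mathcal V\times\mathcal Q$ that satisfies the inf-sup condition. Then the associated saddle point problem is uniquely solvable. The bound for its solution depends only on the constants in these hypotheses.

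**(B3)** [1]. Let $m\ge2$, and let $(a,\pi)$ solve the Stokes system with force $f$ and divergence $h$ in a domain of class $C^{m+2}$. On a smaller neighbourhood,

$$
\|a\|_{H^{m+1}}+\|\pi\|_{H^m}\le C\big(\|f\|_{H^{m-1}}+\|h\|_{H^m}+\mathcal B+\|a\|_{H^1}+\|\pi\|_{L^2}\big),
$$

with the norms on the right taken over a larger neighbourhood. Here $\mathcal B$ is either the $H^{m+1/2}$ norm of the boundary velocity or the $H^{m-1/2}$ norm of the boundary traction. The constant is uniform over families of domains with uniform $C^{m+2}$ bounds.

Weak solutions with such data have this regularity. The same regularity holds on each side of a $C^{m+2}$ interface for the transmission problem with two fixed positive viscosities, see also [15].

**(B4)** [20, Chapter VI]. A bounded Lipschitz domain has a linear extension operator that is bounded on $H^m$ for every $m\ge0$.

## References

1. S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, *Comm. Pure Appl. Math.* 17 (1964).
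2. G. Allaire, Homogenization of the Stokes flow in a connected porous medium, *Asymptotic Anal.* 2 (1989).
3. D. M. Ambrose, G. Simpson, J. D. Wright, D. G. Yang, Existence theory for magma equations in dimension two and higher, *Nonlinearity* 31 (2018).
4. D. Bercovici, Y. Ricard, G. Schubert, A two-phase model for compaction and damage: 1. General theory, *J. Geophys. Res.* 106 (2001).
5. A. Boudaoud, A. Kiss, M. Ptashnyk, Multiscale modelling and analysis of growth of plant tissues, arXiv:2302.08449 (2023).
6. F. Brezzi, On the existence, uniqueness and approximation of saddle-point problems arising from Lagrangian multipliers, *RAIRO Anal. Numér.* 8 (1974).
7. A. C. Fowler, A mathematical model of magma transport in the asthenosphere, *Geophys. Astrophys. Fluid Dyn.* 33 (1985).
8. M. Gahn, I. S. Pop, Homogenization of a mineral dissolution and precipitation model involving free boundaries at the micro scale, *J. Differential Equations* 343 (2023).
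9. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
10. R. F. Katz, *The Dynamics of Partially Molten Rock*, Princeton University Press, 2022.
11. D. McKenzie, The generation and compaction of partially molten rock, *J. Petrology* 25 (1984).
12. J. Moser, M. Struwe, On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus, *Bol. Soc. Brasil. Mat.* 23 (1992).
13. O. A. Oleinik, A. S. Shamaev, G. A. Yosifian, *Mathematical Problems in Elasticity and Homogenization*, North-Holland, 1992.
14. E. Sanchez-Palencia, *Non-Homogeneous Media and Vibration Theory*, Lecture Notes in Physics 127, Springer, 1980.
15. J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.
16. J. F. Rudge, The viscosities of partially molten materials undergoing diffusion creep, *J. Geophys. Res. Solid Earth* 123 (2018).
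17. D. R. Scott, D. J. Stevenson, Magma solitons, *Geophys. Res. Lett.* 11 (1984).
18. G. Simpson, M. Spiegelman, M. I. Weinstein, Degenerate dispersive equations arising in the study of magma dynamics, *Nonlinearity* 20 (2007).
19. G. Simpson, M. Spiegelman, M. I. Weinstein, A multiscale model of partial melts: 1. Effective equations; 2. Numerical results, *J. Geophys. Res.* 115 (2010).
20. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
21. G. Strang, Accurate partial difference methods II. Non-linear problems, *Numer. Math.* 6 (1964).
22. Y. Takei, B. K. Holtzman, Viscous constitutive relations of solid-liquid composites in terms of grain boundary contiguity: 1, *J. Geophys. Res.* 114 (2009).
23. L. Tartar, Incompressible fluid flow in a porous medium: convergence of the homogenization process, appendix to [14].
24. D. Wiedemann, M. A. Peter, Homogenisation of the Stokes equations for evolving microstructure, *J. Differential Equations* 396 (2024).
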